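\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uu}{\mathbf{u}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the two-dimensional Kac-Rice formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract}

For a Morse function $f$ on the plane with compact excursion sets, a formula of Lachi\`eze-Rey expresses
\begin{align*}
\int_{\R}h(u)\chi(\{f\geqslant u\})\,du
\end{align*}
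as an integral over the points where $\nabla f$ lies in one of two adjacent sectors. We derive it in about one page from the classical count of critical points, by an integration by parts and two shears of the plane.

The proof shows that the half-line between the sectors has to be included in one of them. With this correction the formula holds under exactly the original hypotheses. Without it the formula can fail, as an explicit example shows. The corrected formula also holds for $\CC^{1,1}$ functions with no Morse assumption, an extension suggested in the original paper.\\

{\bf Keywords:} Euler characteristic, excursion sets, Kac-Rice formula, Morse functions, co-area formula

\section{Introduction}

The Euler characteristic $\chi(A)$ of a regular compact set $A\subset\R^2$ is its number of components minus its number of holes. For the excursion sets $\{f\geqslant u\}$ of a random field, it is one of the few topological quantities whose mean can be computed \cite{AdlTay}. The computation usually requires densities for the field and its derivatives. To dispense with them, Lachi\`eze-Rey \cite{Lac} averaged over the level and studied the \emph{Euler primitive}
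\begin{align*}
\chi_f(h)=\int_{\R}h(u)\chi(\{f\geqslant u\})\,du .
\end{align*}
The main result of that paper, \cite[Theorem 2.2]{Lac}, is deterministic. It identifies $\chi_f(h)$, for a Morse function $f$, with
\begin{align}
\label{eq:I}
I_f(h)=-\sum_{i=1}^2\int_{\{\nabla f\in Q_i\}}\left[h'(f)(\partial_if)^2+h(f)\partial_{ii}f\right]dx,
\end{align}
where $Q_1=\{(s,t):t<s<0\}$ and $Q_2=\{(s,t):s<t<0\}$.

The classical way to compute $\chi$ is to count critical points. Suppose that $\{f\geqslant u\}$ is compact, that $f$ is $\CC^2$ in a neighbourhood of it, and that the critical points it contains are non-degenerate and not at level $u$. Then, with $H_f$ the Hessian matrix,
\begin{align}
\label{eq:morse}
\chi(\{f\geqslant u\})=\sum_{z:\ \nabla f(z)=0,\ f(z)\geqslant u}\sign\det H_f(z),
\end{align}
see \cite[Chapter 9]{AdlTay}. The proof in \cite{Lac} uses \eqref{eq:morse} together with the covariogram theory of \cite{LacEC1,LacEC2}, a random perturbation of $f$, a Taylor expansion of the resulting densities, and a stability lemma for critical points. A direct passage from \eqref{eq:morse} to \eqref{eq:I} is left open there.

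We give such a passage, using only \eqref{eq:morse} and calculus in two variables. If $g=G\circ f$ with $G'=h$, the bracket in \eqref{eq:I} is $\partial_{ii}g$. An integration by parts gives the simpler identity
\begin{align}
\label{eq:quadrant}
\chi_f(h)=\int_{\{\partial_1f<0,\ \partial_2f<0\}}\partial_{12}g\,dx .
\end{align}
The left hand side is invariant under shears, and $Q_1,Q_2$ are sheared copies of the negative quadrant. The formula follows by adding two sheared versions of \eqref{eq:quadrant} and subtracting \eqref{eq:quadrant} itself.

This computation leaves one more term, carried by the set $\{\partial_1f=\partial_2f<0\}$. It is absent from \cite{Lac}, and it vanishes when this set is negligible. The Morse assumption does not force it to vanish, so the statement of \cite{Lac} needs a correction (Example~\ref{ex:counter}). The correction is to replace $t<s$ by $t\leqslant s$ in $Q_1$, and no hypothesis has to be added.\\

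The closest other work is by Bierm\'e and Desolneux \cite{BieDes20}. They treat the Euler primitive of a $\CC^2$ function through the Gauss--Bonnet theorem and the co-area formula. This gives a different integrand, built from the curvature of the level lines, and a further argument would be needed to reach \eqref{eq:I}. Related expressions occur as limits of lattice approximations in \cite{BieDes21}. Our proof for Morse functions uses no level lines, co-area formula or Sard theorem. We borrow the approach of \cite{BieDes20} for one step of the extension to $\CC^{1,1}$ functions.

Several ingredients are known. Euler integrals are written as signed sums of critical values in \cite{BarGhr,BobBor}. Counting zeros with an approximate Dirac mass is Kac's device, see \cite[Theorem 11.2.3]{AdlTay}. Integrating a Jacobian by parts is standard in degree theory, and the divergence theorem is used in \cite{AngPol,Jub} to obtain other Kac-Rice formulas in closed form.

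\section{Euler primitive}

Throughout, $h:\R\to\R$ is a non-zero $\CC^1$ function with compact support, and $u_0=\min(\supp h)$. The function $f$ is defined on a set $W\subset\R^2$, and we put $K=\{f\geqslant u_0\}$. The canonical basis is $(\uu_1,\uu_2)$.

\begin{definition}
A $\CC^2$ function $f$ is \emph{Morse above} $u_0$ if $\det H_f(z)\neq0$ at every critical point $z\in K$. The Euler primitive $\chi_f(h)$ is \emph{well defined} if almost every $u\geqslant u_0$ is a regular value of $f$ and $u\mapsto h(u)\chi(\{f\geqslant u\})$ is integrable over these values.
\end{definition}

The quadrant $Q=\{(s,t):s<0,\ t<0\}$ is the disjoint union of $Q_1$, $Q_2$ and the half-line $\Delta=\{(s,s):s<0\}$. Let $I_f(h)$ be as in \eqref{eq:I}.\footnote{The minus sign is that of \cite[(1.2)]{Lac}. It is missing from the definition of the integrand $\gamma$ in \cite[Section 2]{Lac}.} The contribution of the half-line is
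\begin{align*}
R_f(h)=\int_{\{\nabla f\in\Delta\}}\left[h'(f)(\partial_1f)^2+h(f)\partial_{11}f\right]dx .
\end{align*}

\begin{theorem}
\label{thm:main}
Let $f:W\to\R$ be $\CC^2$ and Morse above $u_0$, with $K$ a compact subset of the interior of $W$. Then $\chi_f(h)$ is well defined and
\begin{align}
\label{eq:main}
\chi_f(h)=I_f(h)-R_f(h).
\end{align}
In other words, $\chi_f(h)$ is given by \eqref{eq:I} with $Q_1\cup\Delta$ in place of $Q_1$. In particular, $\chi_f(h)=I_f(h)$ whenever $K\cap\{\nabla f\in\Delta\}$ has zero area.
\end{theorem}

The proof is in Section~\ref{sec:proof} of the Appendix.

\begin{remark}
The term $R_f(h)$ vanishes in most situations. Distinct open half-lines from the origin have disjoint preimages under $\nabla f$, and only countably many of these can have positive area. Hence $R_{f\circ r}(h)=0$ for all but countably many rotations $r$. If $f$ is a random field with $\mathbf{P}(\nabla f(x)\in\Delta)=0$ for almost every $x$, then $R_f(h)=0$ almost surely, by Fubini's theorem. This is the case when the law of each $\nabla f(x)$ has a density or is rotation invariant.
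\end{remark}

\begin{example}
\label{ex:counter}
The term $R_f(h)$ cannot be dropped in general. Let $B$ be the closed unit disc and
\begin{align*}
f(x)=-x_1-x_2-(\|x\|^2-1)_+^3,\qquad \nabla f(x)=-(1,1)-6(\|x\|^2-1)_+^2\,x .
\end{align*}
This function is $\CC^2$, concave, and tends to $-\infty$ at infinity. It is Morse, because it has no critical point in $B$ and its Hessian is negative definite outside $B$. Since $f(-4/5,-4/5)>3/2$, its excursion sets at levels $u\leqslant3/2$ are non-empty, compact and convex. Take $h$ odd, supported in $[-3/2,3/2]$, with $h(u)=u$ for $|u|\leqslant\sqrt2$. Then
\begin{align*}
\chi_f(h)=\int_\R h(u)\,du=0 .
\end{align*}
Up to a part of the line $\{x_1=x_2\}$, the set $\{\nabla f\in\Delta\}$ is $B$, where the integrand of $R_f(h)$ equals $1$. So $R_f(h)=\pi$, and \eqref{eq:main} gives $I_f(h)=\pi\neq\pm\chi_f(h)$.

The value of $I_f(h)$ can be checked without the theorem. Let $g=\int_{-\infty}^{f}h(u)\,du$, and let $t_0$ maximise $t\mapsto f(t,t)$. Along each horizontal line, $\partial_1f$ is non-increasing from $+\infty$ to $-\infty$, and $\partial_1g$ vanishes where $\partial_1f$ does. Integrating first in $x_1$ gives
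\begin{align*}
\int_{\{x_1<x_2,\ \partial_1f<0\}}\partial_{11}g\,dx=\int_{t_0}^\infty\partial_1g(t,t)\,dt=-\tfrac12\,g(t_0,t_0)=0 .
\end{align*}
The set $\{\nabla f\in Q_1\}$ is this domain with half of $B$ removed, and $\partial_{11}g=1$ on $B$. The integral with $i=1$ in \eqref{eq:I} is therefore $-\pi/2$. By symmetry so is the one with $i=2$, and $I_f(h)=\pi$.

In \cite{Lac} the term is lost in the final limit, where the perturbation of $f$ is removed, because the indicator functions of $Q_1$ and $Q_2$ are discontinuous on $\Delta$.
\end{example}

\subsection{Extension to non-Morse functions}

It is suggested in \cite[Section 2.1]{Lac}, on the basis of the radial case, that $\CC^{1,1}$ regularity should be enough. This is true for the corrected formula, with second derivatives taken almost everywhere.

\begin{theorem}
\label{thm:C11}
Let $K$ be a compact subset of the interior of $W$, and let $f$ be $\CC^1$ with locally Lipschitz gradient on this interior. Then $\chi_f(h)$ is well defined and \eqref{eq:main} holds.
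\end{theorem}

Only the count of critical points has to be replaced. This is done in Section~\ref{sec:C11}, which is not needed for Theorem~\ref{thm:main}.

\appendix
\section{Appendix}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Put $g(x)=\int_{-\infty}^{f(x)}h(u)\,du$. This function vanishes outside $K$, so it extends by zero to a compactly supported $\CC^2$ function on $\R^2$. It satisfies
\begin{align}
\label{eq:g}
\partial_ig=h(f)\partial_if,\qquad \partial_{ii}g=h'(f)(\partial_if)^2+h(f)\partial_{ii}f .
\end{align}

\begin{lemma}
\label{lm:quadrant}
The Euler primitive is well defined, and $\displaystyle\chi_f(h)=\int_{\{\nabla f\in Q\}}\partial_{12}g\,dx$.
\end{lemma}

\begin{proof}
Let $\rho$ be a smooth probability density supported in $[-1,0]$, and let $a(s)=\int_s^\infty\rho$. For $n\geqslant1$ put $\alpha=a(n\partial_1f)$ and $\beta=a(n\partial_2f)$. These functions take values in $[0,1]$, and $\alpha\beta\to\one_{\{\nabla f\in Q\}}$ at every point as $n\to\infty$. Their Jacobian is
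\begin{align*}
J_n:=\partial_1\alpha\,\partial_2\beta-\partial_2\alpha\,\partial_1\beta=\rho_n(\nabla f)\det H_f,
\end{align*}
where $\rho_n(s,t)=n^2\rho(ns)\rho(nt)$ is a probability density supported in $[-1/n,0]^2$. We compute the limit of $\int gJ_n$ in two ways.

\medskip
\emph{Counting critical points.} The set $M$ of critical points in $K$ is compact and, by non-degeneracy, discrete. Hence it is finite. Write $\sigma(z)=\sign\det H_f(z)$. By \eqref{eq:morse}, $\chi(\{f\geqslant u\})=\sum_{z\in M}\sigma(z)\one_{\{u\leqslant f(z)\}}$ for all but finitely many $u\geqslant u_0$. So $\chi_f(h)$ is well defined and equals $\sum_{z\in M}\sigma(z)g(z)$.

Choose disjoint connected open neighbourhoods $U_z$ of the points $z\in M$, each mapped diffeomorphically by $\nabla f$ onto a neighbourhood of $0$, with inverse $\psi_z$. On the compact set $K\setminus\bigcup_zU_z$ the gradient stays away from $0$, so $J_n=0$ there for large $n$. The change of variables $y=\nabla f(x)$ in each $U_z$ then gives
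\begin{align}
\label{eq:count}
\int gJ_n\,dx=\sum_{z\in M}\sigma(z)\int g(\psi_z(y))\rho_n(y)\,dy\ \longrightarrow\ \sum_{z\in M}\sigma(z)g(z)=\chi_f(h).
\end{align}

\emph{Integrating by parts.} We have
\begin{align}
\label{eq:parts}
\int gJ_n\,dx=\int\left[\alpha\beta\,\partial_{12}g+\beta\,\partial_2\alpha\,\partial_1g+\alpha\,\partial_1\beta\,\partial_2g\right]dx .
\end{align}
Indeed, for any smooth $\alpha$, the right integrand minus the left one is
\begin{align*}
\partial_1\big(\beta\,\partial_2(\alpha g)\big)-\partial_2\big(\beta g\,\partial_1\alpha\big),
\end{align*}
which has integral zero since $g$ has compact support. As \eqref{eq:parts} involves no second derivative of $\alpha$, it extends to our $\CC^1$ function $\alpha$ by mollification near $K$.

Let $\varphi(s)=s\rho(s)$. By \eqref{eq:g},
\begin{align*}
\partial_2\alpha\,\partial_1g=-\varphi(n\partial_1f)\,h(f)\,\partial_{12}f,\qquad
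\partial_1\beta\,\partial_2g=-\varphi(n\partial_2f)\,h(f)\,\partial_{12}f .
\end{align*}
The function $\varphi$ is bounded, and $\varphi(ns)\to0$ for every real $s$, including $s=0$. By dominated convergence on $K$, the right hand side of \eqref{eq:parts} tends to $\int_{\{\nabla f\in Q\}}\partial_{12}g\,dx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $L$ be a matrix of determinant $1$, with columns $v,w$. The function $f\circ L$ satisfies the hypotheses on $L^{-1}W$, and its excursion sets are homeomorphic to those of $f$. Applying Lemma~\ref{lm:quadrant} to it and changing variables, we get
\begin{align*}
\chi_f(h)=\int_{\{\partial_vf<0,\ \partial_wf<0\}}\partial_v\partial_wg\,dx,\qquad\text{where }\partial_v=v\cdot\nabla .
\end{align*}
The choices $(v,w)=(\uu_1,\uu_2-\uu_1)$ and $(v,w)=(\uu_1-\uu_2,\uu_2)$ give
\begin{align*}
\chi_f(h)=\int_{\{\nabla f\in Q_i\}}(\partial_{12}g-\partial_{ii}g)\,dx,\qquad i=1,2 .
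\end{align*}
Add these two identities and subtract that of the lemma:
\begin{align*}
\chi_f(h)=-\sum_{i=1}^2\int_{\{\nabla f\in Q_i\}}\partial_{ii}g\,dx-\int_{\{\nabla f\in\Delta\}}\partial_{12}g\,dx .
\end{align*}
By \eqref{eq:g}, this is \eqref{eq:main} once we know that $\partial_{12}g=\partial_{11}g$ almost everywhere on $\{\nabla f\in\Delta\}$. The function $k=\partial_1g-\partial_2g$ vanishes on this set. On each horizontal line, the zeros of $k$ at which $\partial_1k\neq0$ are isolated, hence countable. By Fubini's theorem, $\partial_1k=0$ almost everywhere on $\{k=0\}$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C11}}
\label{sec:C11}

In place of \eqref{eq:morse} we use three published results.
\begin{itemize}
\item Bates' version of Sard's theorem \cite{Bat}: the critical values of a $\CC^{1,1}$ function $\R^2\to\R$ form a negligible set.
\item Hopf's theorem of turning tangents \cite{Hop}: the tangent of a regular simple closed $\CC^1$ curve, run counterclockwise, turns by a total angle $2\pi$.
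\item The co-area formula \cite[3.2.12]{Fed}: for $f$ Lipschitz on $\R^2$ and $\phi\geqslant0$ Borel, $\int\phi\,\|\nabla f\|\,dx=\int_\R\int_{\{f=u\}}\phi\,d\mathcal H^1du$.
\end{itemize}
The first and third apply to $f$ on $K$, after multiplication by a smooth cut-off function equal to $1$ near $K$.

\begin{proof}
Keep the notation of Section~\ref{sec:proof}. The functions $\alpha,\beta,\nabla g$ are now Lipschitz near $K$. The pointwise identities above hold almost everywhere, and the derivatives of the mollifications of $\alpha$ converge boundedly almost everywhere. So the integration by parts, the limit of \eqref{eq:parts}, and the deduction of \eqref{eq:main} from the lemma are unchanged. It remains to prove that $\chi_f(h)$ is well defined and that $\int gJ_n\to\chi_f(h)$, as in \eqref{eq:count}. By Fubini's theorem,
\begin{align}
\label{eq:T}
\int gJ_n\,dx=\int_{u_0}^\infty h(u)T_n(u)\,du,\qquad T_n(u)=\int_{\{f\geqslant u\}}\rho_n(\nabla f)\det H_f\,dx .
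\end{align}

The smooth form $\omega_n=\big(\int_0^1\lambda\rho_n(\lambda s,\lambda t)\,d\lambda\big)(s\,dt-t\,ds)$ satisfies $d\omega_n=\rho_n\,ds\wedge dt$. In polar coordinates,
\begin{align*}
\omega_n=m(nr,\theta)\,d\theta,\qquad m(r,\theta)=\int_0^r\lambda\,\rho_1(\lambda\cos\theta,\lambda\sin\theta)\,d\lambda .
\end{align*}
The function $m$ is bounded by a constant $C$. For $r\geqslant\sqrt2$ it equals a function $m_\infty(\theta)$ with $\int_0^{2\pi}m_\infty(\theta)\,d\theta=1$.

By Bates' theorem, almost every $u>u_0$ is a regular value. Fix such a $u$. The boundary of $\{f\geqslant u\}$ is $\{f=u\}$, a finite union of disjoint simple closed $\CC^1$ curves. Orient them with the excursion set on the left. Along each curve write $\nabla f=\|\nabla f\|(\cos\theta,\sin\theta)$, with $\theta$ a Lipschitz function of arc length. Then $|\theta'|\leqslant\Lambda/\|\nabla f\|$, where $\Lambda$ is a Lipschitz constant of $\nabla f$ on $K$. Green's formula for the pull-back of $\omega_n$ by $\nabla f$ reads
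\begin{align}
\label{eq:green}
T_n(u)=\int_{\{f=u\}}m(n\|\nabla f\|,\theta)\,\theta'\,d\mathcal H^1 .
\end{align}
To justify it for the Lipschitz map $\nabla f$, apply it to mollifications of this map. They converge uniformly on $K$. Their derivatives converge boundedly almost everywhere on $K$, and their tangential derivatives converge weakly-$*$ in $L^\infty$ along the curves. Both sides therefore pass to the limit.

For large $n$ we have $n\|\nabla f\|\geqslant\sqrt2$ on $\{f=u\}$, and the integrand of \eqref{eq:green} is $m_\infty(\theta)\theta'$. Each curve then contributes the number of turns made by its normal $\nabla f$. By Hopf's theorem, this number is $+1$ for the outer boundary of a component and $-1$ for the outer boundary of a hole. Thus $T_n(u)=\chi(\{f\geqslant u\})$ for large $n$.

Finally, \eqref{eq:green} gives, for every $n$,
\begin{align*}
|T_n(u)|\leqslant C\Lambda\int_{\{f=u\}}\frac{\one_{\{\nabla f\neq0\}}}{\|\nabla f\|}\,d\mathcal H^1 .
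\end{align*}
By the co-area formula, the integral of this bound over $u>u_0$ is at most $C\Lambda$ times the area of $K$. Dominated convergence in \eqref{eq:T} shows that $\chi_f(h)$ is well defined and is the limit of $\int gJ_n$.
\end{proof}

\end{document}
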